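\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\tvu}{\tilde{\mathbf{u}}}
\newcommand{\vuB}{\mathbf{u}_B}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\tvb}{\tilde{\mathbf{b}}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\tih}{\tilde h}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
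\newcommand{\R}{\mathbb{R}}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iT}{\int_0^\tau}

\title{A short proof of weak--strong uniqueness\\ for compressible viscous fluids near vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the weak--strong uniqueness theorem of Feireisl and Novotn\'y for compressible viscous fluids whose density decays at infinity. The equation of continuity replaces the elliptic analysis of the original proof. Finite mass suffices in place of pointwise decay, and the stress need not be Newtonian. We also prove the other uniqueness theorems of their paper, and repair an estimate used there on bounded domains.
\end{abstract}

\section{Introduction}

The density $\vr$ and the velocity $\vu$ of a barotropic viscous fluid in a domain $\Omega\subset\R^d$, $d\le3$, obey
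\begin{equation}\label{NS}
\partial_t\vr+\Div(\vr\vu)=0,\qquad
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)=\Div\bS .
\end{equation}
We take $p(\vr)=a\vr^\gamma$ with $a>0$, $1<\gamma\le2$, and $\bS\in\partial F(\DD\vu)$, where $\DD\vu$ is the symmetric gradient and $F$ is a convex potential. The boundary conditions are
\begin{equation}\label{BC}
\vu|_{\partial\Omega}=\vuB,\qquad \vr|_{\Gin}=\vr_B,\qquad \Gin=\{x\in\partial\Omega:\ \vuB\cdot\vn<0\}.
\end{equation}
If $\Omega$ is unbounded, both $\vr$ and $\vu$ vanish at infinity.

Weak--strong uniqueness says that a weak solution agrees with a strong solution $(\tvr,\tvu)$ that has the same data. For $\inf\tvr>0$, see Germain \cite{Ger}, Feireisl, Jin and Novotn\'y \cite{FJN}, and Abbatiello, Feireisl and Novotn\'y \cite{AFN}. Feireisl and Novotn\'y \cite{FN} allowed vacuum, in the following situations:
\begin{itemize}
\item bounded domains, without and with inflow \cite[Theorems 4.1, 4.3]{FN};
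\item exterior domains, if $\partial_t\tvu\in L^2(0,T;L^3)$ \cite[Theorem 5.1]{FN};
\item Newtonian fluids with compactly supported density \cite[Theorem 5.2]{FN};
\item Newtonian fluids in $\R^3$ with positive, polynomially decaying density \cite[Theorem 5.4]{FN}. This is their principal case, and it has the longest proof.
\end{itemize}

Our aim is to simplify the argument. On an unbounded domain, the obstacle is the integral
\[
\iO(\vr-\tvr)\,(\vu-\tvu)\cdot\partial_t\tvu .
\]
The relative energy controls the first factor at best in $L^2$, and the dissipation controls the second in $L^6$. The third factor is not known to lie in $L^3$. In \cite{FN} one therefore propagates the decay of the density, differentiates the momentum equation in time, decomposes the solution of the resulting Lam\'e system, estimates the pieces by $L^p$ theory and the Green kernel, and applies Hardy's inequality.

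All these steps can be omitted. Split $f=(\vu-\tvu)\cdot\partial_t\tvu$ by one fixed mollifier. The rough part lies in $L^2$. The smooth part is a test function for the equation of continuity, which only sees its gradient, and that gradient lies in $L^2$ as well. This is Lemma \ref{key}. It gives Theorem \ref{Tmass}, which contains both \cite[Theorem 5.2]{FN} and \cite[Theorem 5.4]{FN}. We also insert the strong solution directly into the relative energy, without first lifting its density away from zero.

The relative energy computation is that of \cite{FJN,AFN}. The idea of measuring a difference of densities in a negative Sobolev norm is also known: see Hoff \cite{Hoff}, Danchin and Mucha \cite{DM}, Crin-Barat, \v Skondri\'c and Violini \cite{CSV}, and Pescatore and Violini \cite{PV}. Those works concern bounded densities. The splitting makes the idea available for the unbounded densities of dissipative solutions.

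Sections \ref{Ssol} and \ref{Srel} contain the definitions and the relative energy inequality. Bounded domains are treated in Section \ref{Sbd} and unbounded ones in Section \ref{Sunb}; these two sections are independent. One estimate in the bounded domain proof of \cite{FN} fails (Remark \ref{gap}). H\"older's inequality replaces it unless $d=3$ and $\gamma<3/2$. For that range Section \ref{Ssmall} supplies a longer argument, which is a repair rather than a simplification and is used nowhere else. Thus all five theorems are proved under their original hypotheses. References to \cite{FN} are to the arXiv version.

\section{Strong and weak solutions}\label{Ssol}

Either $\Omega$ is a bounded Lipschitz domain and $\vuB\in C^2(\overline\Omega)$, or $\Omega$ is $\R^3$ or an exterior Lipschitz domain in $\R^3$ and $\vuB=0$. The boundary data do not depend on time. We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$ and $L^sX$ for $L^s(0,T;X)$. The space $D^{k,2}$ consists of functions with $k$-th derivatives in $L^2$, and $D^{1,2}_0$ is the completion of $C_c^\infty(\Omega)$ under $\|\nabla\cdot\|_2$. Unless stated otherwise, functions are extended to $\R^d$ by Stein's operator, which is bounded on every $W^{k,m}$, $k\ge0$, $1\le m\le\infty$ \cite[Chapter VI]{Stein}. Put
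\[
P(\vr)=\frac{a}{\gamma-1}\vr^\gamma,\qquad q=\frac{2\gamma}{\gamma-1}\ge4 .
\]

As in \cite{FN}, we assume that $0\le F(\DD)\lesssim|\DD|^2$ and
\begin{equation}\label{F}
F(\DD+\mathbb Q)-F(\DD)-\bS:\mathbb Q\gtrsim|\mathbb Q-\beta\operatorname{tr}[\mathbb Q]\,\mathbb I|^2
\quad\text{for }\bS\in\partial F(\DD),
\end{equation}
where $\beta=1/d$ for $d=2,3$ and $\beta=0$ for $d=1$. The Newtonian potential qualifies. The growth bound implies $|\bS|\lesssim|\DD|$ for $\bS\in\partial F(\DD)$. Integration by parts gives Korn's inequality
\begin{equation}\label{Korn}
\|\DD\vv-\beta\Div\vv\,\mathbb I\|_2^2\ge\tfrac12\|\nabla\vv\|_2^2,\qquad\vv\in D^{1,2}_0 .
\end{equation}

\subsection{Strong solutions}

We follow the convention of \cite[Section 2.1]{FN}. A strong solution satisfies \eqref{BC} and the equation of continuity. Its velocity $\tvu$ is bounded and continuous, with $\nabla\tvu\in L^2L^\infty$. Its density is given in terms of the flow $X$ of $\tvu$ by
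\begin{equation}\label{char}
\tvr(t,X(t,y))=\vr_0(y)\exp\Big(-\int_0^t\Div\tvu(s,X(s,y))\,ds\Big).
\end{equation}
If $\Gin\neq\emptyset$, then on trajectories entering through $\overline\Gamma_{\rm in}$ the integral starts at the time of entry, and $\vr_B$ replaces $\vr_0$. With $\tih=P'(\tvr)$, the momentum equation reads
\begin{equation}\label{strong}
\tvr\,\tvb=\Div\tilde\bS,\qquad
\tvb=\partial_t\tvu+\tvu\cdot\nabla\tvu+\nabla\tih,\qquad
\tilde\bS\in\partial F(\DD\tvu).
\end{equation}
The following standard fact also appears in \cite{FN}.

\begin{Lemma}\label{Lh}
Let $\vr_0\in L^\infty$, $\nabla\vr_0^{\gamma-1}\in L^m$ and $\nabla^2\tvu\in L^2L^m$, where $1\le m\le\infty$. If $\Gin\ne\emptyset$, assume also that $\vr_B$ is bounded and bounded away from zero on $\Gin$, that $m>d$, and that $\tvr\in C([0,T];W^{1,m})$. Then $\tih$ is bounded, $\nabla\tih\in L^\infty L^m$, and
\begin{equation}\label{heq}
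\partial_t\tih+\tvu\cdot\nabla\tih+(\gamma-1)\tih\Div\tvu=0 .
\end{equation}
\end{Lemma}

\begin{proof}
Extend $h_0=P'(\vr_0)$ to $\R^d$. The solution of \eqref{heq} in $\R^d$ with this initial value is
\[
\hat h(t,X(t,y))=h_0(y)\exp\Big(-(\gamma-1)\int_0^t\Div\tvu(s,X(s,y))\,ds\Big).
\]
The maps $X(t,\cdot)$ are uniformly bi-Lipschitz, so the chain rule gives $\nabla\hat h\in L^\infty L^m$. Without inflow, $\tih=\hat h$. With inflow, $\tih\ge\kappa$ on all entering trajectories, for some $\kappa>0$. Hence $\tih=\hat h$ on the open set $\{\tih<\kappa\}$, while $\tih$ is a smooth function of $\tvr$ on the open set $\{\tih>\kappa/2\}$. The assertions hold on both sets.
\end{proof}

\subsection{Dissipative (weak) solutions}

The initial energy is always finite. In boundary integrals, $\vr$ means $\vr_B$ on $\Gin$. On the outflow boundary it is a nonnegative function in $L^\gamma(|\vuB\cdot\vn|\,dS\,dt)$ that is part of the solution.

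\begin{Definition}[{\bf Dissipative solution} \cite{AFN,FN}]
We require
\[
0\le\vr\in C_{\rm weak}([0,T];L^\gamma),\quad
\vr\vu\in C_{\rm weak}([0,T];L^{\frac{2\gamma}{\gamma+1}}),\quad
\vu-\vuB\in L^2D^{1,2}_0,\quad \bS\in L^2L^2 .
\]
There are finite measures $\mathfrak E(t)\ge0$ and $\mathfrak R(t)$ on $\overline\Omega$, weakly-$*$ measurable and bounded in $t$, such that $\mathfrak R$ is positive semidefinite and $\mathfrak E\lesssim\operatorname{tr}\mathfrak R\lesssim\mathfrak E$. With $\mathbb T=\vr\vu\otimes\vu+p(\vr)\mathbb I-\bS+\mathfrak R$, the identities
\begin{align}
\Big[\iO\vr\varphi\Big]_0^\tau+\iT\!\!\int_{\partial\Omega}\vr\varphi\,\vuB\cdot\vn
&=\iT\!\!\iO(\vr\,\partial_t\varphi+\vr\vu\cdot\nabla\varphi),\label{cont}\\
\Big[\iO\vr\vu\cdot\bphi\Big]_0^\tau
&=\iT\!\!\iO(\vr\vu\cdot\partial_t\bphi+\mathbb T:\nabla\bphi)\label{mom}
\end{align}
hold for all $\tau$ and all $\varphi,\bphi\in C^1_c([0,T]\times\overline\Omega)$ with $\bphi|_{\partial\Omega}=0$. For a.a.\ $\tau$,
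\begin{multline}\label{en}
\Big[\iO\Big(\tfrac12\vr|\vu-\vuB|^2+P(\vr)\Big)\Big]_0^\tau+\mathfrak E(\tau)(\overline\Omega)
+\iT\!\!\iO\big(F(\DD\vu)+F^*(\bS)\big)\\
+\iT\!\!\int_{\partial\Omega}P(\vr)\,\vuB\cdot\vn
\le\iT\!\!\iO\Big(\tfrac12\vr\vu\cdot\nabla|\vuB|^2-\mathbb T:\nabla\vuB\Big).
\end{multline}
\end{Definition}

In particular, $\vr|\vu|^2\in L^\infty L^1$. It makes no difference below whether $\mathfrak R$ is integrated over $\Omega$ or $\overline\Omega$.

\section{Relative energy}\label{Srel}

Let $r\ge0$ and $\vU$ be bounded, with $\vU|_{\partial\Omega}=\vuB$ and $\nabla\vU\in L^2L^\infty$. Put $h=P'(r)$, $\vv=\vu-\vU$, and
\begin{gather*}
H(\vr|r)=P(\vr)-h(\vr-r)-P(r)=P(\vr)-h\vr+p(r),\\
E=\tfrac12\vr|\vv|^2+H(\vr|r),\qquad \cE(t)=\iO E+\mathfrak E(t)(\overline\Omega).
\end{gather*}
Let $\cE_0$ be the initial value of $\iO E$. Since $\gamma\le2$, we have $P''\gtrsim(1+\vr)^{\gamma-2}$ between $r$ and $\vr$. Taylor's formula gives
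\begin{equation}\label{pt}
|\vr-r|\lesssim(1+\vr)^{1-\gamma/2}\sqrt{H(\vr|r)}\le\sqrt{(1+\vr)E}.
\end{equation}

Call $(r,\vU)$ \emph{admissible} if
\begin{equation}\label{tests}
\bphi=\vU-\vuB,\qquad\varphi=\tfrac12\big(|\vU|^2-|\vuB|^2\big)-h
\end{equation}
may be used in \eqref{mom} and \eqref{cont}, and the integrals in the next proof converge. For bounded $\Omega$ it suffices that
\begin{equation}\label{adm}
\vU\in C([0,T]\times\overline\Omega)\cap L^2W^{2,q},\qquad h\in L^\infty W^{1,q},\qquad\partial_t\vU,\ \partial_th\in L^2L^q .
\end{equation}
Indeed, mollify $\bphi$ in time, and mollify an extension of $\varphi$ in space and time. The approximations converge uniformly, and their first derivatives converge in $L^2L^q$. Moreover, $\nabla\bphi$ is approximated in $L^2C(\overline\Omega)$. This is enough because $\vr,\vr\vu\in L^\infty L^{q'}$. No lower bound on $r$ is involved.

\begin{Lemma}\label{Lrel}
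Let $(r,\vU)$ be admissible, and set
\[
\vb=\partial_t\vU+\vU\cdot\nabla\vU+\nabla h,\qquad R=\partial_th+\vU\cdot\nabla h+(\gamma-1)h\Div\vU .
\]
Then, for a.a.\ $\tau$,
\begin{multline}\label{rel}
\cE(\tau)+\iT\!\!\iO\big(F(\DD\vu)-F(\DD\vU)\big)\le\cE_0+\iT\!\!\int_{\Gin}H(\vr_B|r)\,|\vuB\cdot\vn|\\
+C\iT\|\nabla\vU\|_\infty\,\cE-\iT\!\!\iO\big(\vr\,\vv\cdot\vb+(\vr-r)R\big).
\end{multline}
\end{Lemma}

\begin{proof}
As a function of $h\ge0$, the pressure $p(r)=c\,h^{\gamma/(\gamma-1)}$ is $C^2$, with derivative $r$. Hence
\[
\Big[\iO p(r)\Big]_0^\tau+\iT\!\!\int_{\partial\Omega}p(r)\,\vuB\cdot\vn=\iT\!\!\iO\big(r(\partial_th+\vU\cdot\nabla h)+p(r)\Div\vU\big).
\]
Add this identity and \eqref{cont} to \eqref{en}, and subtract \eqref{mom}, using the test functions \eqref{tests}. The result is
\begin{align*}
&\cE(\tau)-\cE_0+\iT\!\!\iO\big(F(\DD\vu)+F^*(\bS)-\bS:\DD\vU\big)+\iT\!\!\int_{\partial\Omega}H(\vr|r)\,\vuB\cdot\vn\\
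&\qquad\le-\iT\!\!\iO\big((\vr\vv\otimes\vv+\mathfrak R):\nabla\vU+\vr\,\vv\cdot\vb\big)\\
&\qquad\quad-\iT\!\!\iO\big((\vr-r)(\partial_th+\vU\cdot\nabla h)+(p(\vr)-p(r))\Div\vU\big).
\end{align*}
Since $p=(\gamma-1)P$, the last integrand equals $(\vr-r)R+(\gamma-1)H(\vr|r)\Div\vU$. Use $F^*(\bS)-\bS:\DD\vU\ge-F(\DD\vU)$, and drop the nonnegative outflow term.
\end{proof}

Now take a strong solution with the same data. Suppose that $\tvr\tvb\in L^2L^{6/5}$, so that \eqref{strong} can be tested with $\vu-\tvu$. By \eqref{F} and \eqref{Korn},
\begin{equation}\label{diss}
\iO\big(F(\DD\vu)-F(\DD\tvu)\big)\ge c\|\nabla(\vu-\tvu)\|_2^2-\iO\tvr\,\tvb\cdot(\vu-\tvu).
\end{equation}
If $(r,\vU)=(\tvr,\tvu)$ is admissible, then $R=0$ by \eqref{heq}, and the initial and boundary terms in \eqref{rel} vanish. Thus
\[
\cE(\tau)+c\iT\|\nabla\vv\|_2^2\le C\iT\|\nabla\tvu\|_\infty\,\cE+\iT|J|,\qquad
J=\iO(\vr-\tvr)\,\vv\cdot\tvb .
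\]
Put $Z(t)=\cE(t)+\int_0^t\cE$. It is enough to prove
\begin{equation}\label{goal}
|J|\le\chi\,Z^{1/2}\big(Z^{1/2}+\|\nabla\vv\|_2\big)\quad\text{for some }\chi\in L^2(0,T).
\end{equation}
Indeed, Young's inequality then gives $Z(\tau)+\frac c2\iT\|\nabla\vv\|_2^2\le\iT\chi_1Z$ with $\chi_1\in L^1(0,T)$. Gronwall's lemma yields $\vr=\tvr$ and $\vu=\tvu$.

\section{Weak--strong uniqueness, bounded domains}\label{Sbd}

The next statement combines \cite[Theorems 4.1, 4.3]{FN}. Exponents larger than $q$ are included, since $\Omega$ is bounded.

\begin{Theorem}[{\bf Bounded domain}]\label{Tbd}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $1<\gamma\le2$, and $q=2\gamma/(\gamma-1)$. Let $(\tvr,\tvu)$ be a strong solution with
\[
\tvu\in C([0,T]\times\overline\Omega),\qquad\nabla^2\tvu,\ \partial_t\tvu\in L^2L^q,\qquad\vr_0^{\gamma-1}\in W^{1,q}.
\]
If $\Gin\neq\emptyset$, assume also that $\vr_B\in C^1(\overline\Omega)$, $\inf_{\Gin}\vr_B>0$, and $\tvr\in C([0,T];W^{1,q})$.

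Then every dissipative solution with the same data equals $(\tvr,\tvu)$.
\end{Theorem}

\begin{proof}[Proof for $d\le2$ or $\gamma\ge3/2$]
By Lemma \ref{Lh}, the pair $(\tvr,\tvu)$ satisfies \eqref{adm}, and $\tvb\in L^2L^q$. From \eqref{pt} and H\"older's inequality,
\begin{align*}
|J|&\lesssim\cE^{1/2}\Big(\big\||\vv||\tvb|\big\|_2+\big\||\sqrt\vr\,\vv|^{2-\gamma}|\vv|^{\gamma-1}|\tvb|\big\|_2\Big)\\
&\lesssim\cE^{1/2}\|\tvb\|_q\Big(\|\vv\|_q+\|\sqrt\vr\,\vv\|_2^{2-\gamma}\|\vv\|_q^{\gamma-1}\Big),
\end{align*}
because $q\ge4$ and $\frac{2-\gamma}2+\frac\gamma q=\frac12$. Here $d\le2$ or $q\le6$, so $\|\vv\|_q\lesssim\|\nabla\vv\|_2$. This proves \eqref{goal}.
\end{proof}

\begin{Remark}\label{gap}
For $d=3$ and $\gamma<3/2$, the same lines work with $\|\vv\|_6$ if $\tvb\in L^2L^{3/(\gamma-1)}$; compare the exponent in \cite[Theorem 4.1]{FJN}. To reach the smaller exponent $q$, the proof of \cite[Theorem 4.1]{FN} uses, for a large constant $\overline\vr$, the bound
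\[
\big\|1_{\vr\ge\overline\vr}\sqrt{\vr-\tvr}\big\|_{2\gamma}\,\big\|1_{\vr\ge\overline\vr}\sqrt{\vr-\tvr}\;\vv\big\|_2\lesssim\iO E .
\]
This bound is false. Let $\vr=2\overline\vr$ and let $\vv$ be a bump of height one on a ball of volume $m$, the two states being equal elsewhere. As $m\to0$, the two sides are of order $m^{(\gamma+1)/(2\gamma)}$ and $m$. The theorem is nevertheless true in this range, as Section \ref{Ssmall} shows.
\end{Remark}

\section{Weak--strong uniqueness, unbounded domains}\label{Sunb}

Let $\Omega$ be $\R^3$ or an exterior Lipschitz domain, and let $\vuB=0$. In each theorem of \cite[Section 5]{FN}, the strong velocity satisfies
\begin{equation}\label{class}
\tvu\in C([0,T];D^{1,2}_0\cap D^{3,2})\cap L^2D^{4,2},\qquad
\partial_t\tvu\in L^\infty D^{1,2}_0\cap L^2D^{2,2}.
\end{equation}
We use only the following consequences of the Sobolev embeddings:
\[
\tvu\in L^\infty(D^{1,2}_0\cap W^{1,\infty}),\quad
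\nabla^2\tvu\in L^2(L^3\cap L^\infty),\quad
\partial_t\tvu\in L^2L^\infty,\quad\nabla\partial_t\tvu\in L^2L^3 .
\]

\subsection{Finite mass}

\begin{Theorem}[{\bf Finite mass}]\label{Tmass}
Let $1<\gamma\le2$, and let $(\tvr,\tvu)$ be a strong solution satisfying \eqref{class}, with
\[
\vr_0\in L^1\cap L^\infty,\qquad\nabla\vr_0^{\gamma-1}\in L^3\cap L^\infty .
\]
Then every dissipative solution with the same data equals $(\tvr,\tvu)$.
\end{Theorem}

By Lemma \ref{Lh},
\[
\tvb=\partial_t\tvu+\mathbf g,\qquad\mathbf g=\tvu\cdot\nabla\tvu+\nabla\tih\in L^2(L^3\cap L^\infty).
\]
By \eqref{char}, $\tvr\in L^\infty(L^1\cap L^\infty)$. In particular, $\tvr\tvb\in L^2L^{6/5}$. The proof has three steps.

\medskip\noindent{\bf Step 1. Admissibility.}
Let $\phi_n(x)=\phi(x/n)$, where $\phi\in C_c^\infty(\R^3)$, $0\le\phi\le1$, and $\phi=1$ on the unit ball. Testing \eqref{cont} with $\phi_n^2$, we find that $y=\iO\vr\phi_n^2$ satisfies
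\[
y(\tau)\le\|\vr_0\|_1+\frac Cn\iT\sqrt y\,\|\sqrt\vr\,\vu\|_2 .
\]
Hence the dissipative solution has bounded mass, and $\vr$, $\vr\vu$, $\vr|\vu|^2$, $p(\vr)$ all belong to $L^\infty L^1$. Multiply the functions \eqref{tests}, for $(r,\vU)=(\tvr,\tvu)$, by $\phi_n$. The products are valid test functions by the argument following \eqref{adm}. Let $n\to\infty$ by dominated convergence. For the viscous term, use
\[
\|\tvu\otimes\nabla\phi_n\|_2\le\|\tvu\|_{L^6(|x|>n)}\|\nabla\phi_n\|_3\to0 .
\]
So $(\tvr,\tvu)$ is admissible. The same cut-off shows that both solutions satisfy \eqref{cont} for every bounded smooth $\varphi=\varphi(x)$ with bounded gradient.

\medskip\noindent{\bf Step 2. The difference of the densities.}

\begin{Lemma}\label{key}
For a.a.\ $t$ and every $f\in D^{1,2}_0(\Omega)$,
\[
\Big|\iO(\vr-\tvr)(t)\,f\Big|\lesssim Z(t)^{1/2}\big(\|\nabla f\|_2+\|\sqrt{\vr(t)}\,f\|_2\big).
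\]
\end{Lemma}

\begin{proof}
Extend $f$ by zero, and let $\bar f=\eta*f$, where $\eta$ is a fixed mollifier. By the inequalities of Young and Sobolev,
\[
\|f-\bar f\|_2+\|\bar f\|_\infty+\|\nabla\bar f\|_2+\|\nabla\bar f\|_\infty\lesssim\|\nabla f\|_2 .
\]
For the rough part, \eqref{pt} and the bound on the mass give
\[
\Big|\iO(\vr-\tvr)(f-\bar f)\Big|\lesssim\cE^{1/2}\big(\|f-\bar f\|_2+\|\sqrt\vr\,\bar f\|_2+\|\sqrt\vr\,f\|_2\big)
\lesssim\cE^{1/2}\big(\|\nabla f\|_2+\|\sqrt\vr\,f\|_2\big).
\]
For the smooth part, test both equations of continuity with $\bar f$. By \eqref{pt}, the difference of the fluxes satisfies
\[
|\vr\vu-\tvr\tvu|=|\vr\vv+(\vr-\tvr)\tvu|\lesssim\sqrt{(1+\vr)E}.
\]
Therefore
\begin{align*}
\Big|\iO(\vr-\tvr)(t)\,\bar f\Big|&=\Big|\int_0^t\!\!\iO(\vr\vu-\tvr\tvu)\cdot\nabla\bar f\Big|\\
&\lesssim\big(\|\nabla\bar f\|_2+\|\nabla\bar f\|_\infty\big)\int_0^t\cE^{1/2}\lesssim Z(t)^{1/2}\|\nabla f\|_2 .\qedhere
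\end{align*}
\end{proof}

\noindent{\bf Step 3. The estimate of $J$.}
At a fixed time, apply Lemma \ref{key} to $f=\vv\cdot\partial_t\tvu\in D^{1,2}_0$. We have
\[
\|\nabla f\|_2+\|\sqrt\vr\,f\|_2\lesssim\big(\|\partial_t\tvu\|_\infty+\|\nabla\partial_t\tvu\|_3\big)\big(\|\nabla\vv\|_2+\cE^{1/2}\big),
\]
and the first factor belongs to $L^2(0,T)$. For the remaining part of $J$, \eqref{pt} gives
\begin{equation}\label{easy}
\iO|\vr-\tvr||\vv||\mathbf g|\lesssim\cE^{1/2}\big(\|\vv\|_6\|\mathbf g\|_3+\|\sqrt\vr\,\vv\|_2\|\mathbf g\|_\infty\big).
\end{equation}
Together these yield \eqref{goal}, and Theorem \ref{Tmass} is proved. \qed

\subsection{Compactly supported density and positive density}

\begin{Corollary}\label{Cor}
Let $1<\gamma\le2$. A strong solution satisfying \eqref{class} is unique among dissipative solutions in each of the following cases:
\begin{enumerate}
\item[(i)] $\vr_0\in C_c(\overline\Omega)$ and $\vr_0^{\gamma-1}\in W^{1,\infty}$;
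\item[(ii)] $\Omega=\R^3$, $\vr_0$ is bounded, and $|\nabla\vr_0^{\gamma-1}(x)|\lesssim(1+|x|^\alpha)^{-1}$ with $\alpha>3\gamma-2$.
\end{enumerate}
\end{Corollary}

\begin{proof}
In case (i), Theorem \ref{Tmass} applies at once. In case (ii), $\alpha>1$ gives $\nabla\vr_0^{\gamma-1}\in L^3\cap L^\infty$. Being uniformly continuous and in $L^\gamma$, the density $\vr_0$ tends to zero at infinity. Integration along rays gives $\vr_0(x)\lesssim|x|^{-(\alpha-1)/(\gamma-1)}$. The exponent exceeds $3$, so $\vr_0\in L^1$.
\end{proof}

Part (i) contains \cite[Theorem 5.2]{FN}, and part (ii) contains \cite[Theorem 5.4]{FN}. Neither needs a Newtonian stress. Part (i) allows $\gamma=2$. Part (ii) dispenses with the assumptions $\alpha>2$, $\vr_0>0$ and $\sqrt{\tvr}\,\partial_t^2\tvu\in L^2L^2$.

\subsection{Infinite mass}

Finally we recover \cite[Theorem 5.1]{FN}, where the mass may be infinite.

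\begin{Theorem}[{\bf Integrable acceleration}]
In Theorem \ref{Tmass}, the hypothesis $\vr_0\in L^1$ may be replaced by $\partial_t\tvu\in L^2L^3$.
\end{Theorem}

\begin{proof}
Now $\tvb\in L^2(L^3\cap L^\infty)$, so \eqref{easy} with $\tvb$ in place of $\mathbf g$ gives \eqref{goal}. Also $\tvr\in L^\infty(L^\gamma\cap L^\infty)$, whence $\tvr\tvb\in L^2L^{6/5}$. Only admissibility remains.

Since $\vr\in L^\infty L^\gamma$, H\"older's inequality gives $\vr\tih\in L^\infty L^1$ and $\sqrt\vr\,\partial_t\tvu,\ \sqrt\vr\,\nabla\tih\in L^2L^2$. Testing \eqref{cont} with $\phi_n^2|\tvu|^2$, we find that $y=\iO\vr\phi_n^2|\tvu|^2$ satisfies
\[
y(\tau)\le\iO\vr_0|\tvu(0)|^2+C\iT\sqrt y\,\big(\|\sqrt\vr\,\partial_t\tvu\|_2+\|\sqrt\vr\,\vu\|_2\big).
\]
Hence $\vr|\tvu|^2\in L^\infty L^1$. These bounds and \eqref{heq} provide the integrable majorants needed to remove the cut-off as in Step 1.
\end{proof}

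\section{Bounded domains, small adiabatic exponents}\label{Ssmall}

We complete the proof of Theorem \ref{Tbd}. Let $d=3$ and $1<\gamma<3/2$, so that $q>6$. We compare $(\vr,\vu)$ with a regularization of the strong solution. Its acceleration is bounded but large. This loss is offset by a superlinear estimate on the set where $\vr$ is large.

\medskip\noindent{\bf Step 1. Regularization.}
Extend $\tvu$ to $\R^3$ with compact support, and put
\[
N(t)=1+\|\tvu(t)\|_{W^{2,q}(\R^3)}+\|\partial_t\tvu(t)\|_{L^q(\R^3)}\in L^2(0,T).
\]
Then $\|\tvu\|_{C^{1,1/2}}\lesssim N$. Let $\lambda>0$ be small and $\mu=\lambda^{3/2}$. All constants below are independent of $\lambda$.

Take an even mollifier $\eta\ge0$ supported in the unit ball, and let $\eta_\lambda=\lambda^{-3}\eta(\cdot/\lambda)$. Choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, $|\nabla\zeta|\lesssim1/\mu$, and $\zeta=1$ outside the boundary layer of width $\mu$. This layer has volume $O(\mu)$. Set
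\[
\vU=\vuB+\zeta\,(\eta_\lambda*\tvu-\vuB),\qquad\vz=\vU-\tvu .
\]
Since $\eta$ is even, $|\eta_\lambda*\tvu-\tvu|\lesssim\mu N$. In the layer, $|\tvu-\vuB|\lesssim\mu N$. Consequently $\vU$ is uniformly bounded, and
\begin{equation}\label{z}
\|\vz\|_\infty\lesssim\mu N,\qquad\|\nabla\vU\|_\infty\lesssim N,\qquad\|\nabla\vz\|_2\lesssim\sqrt\mu\,N,\qquad\sup_t\|\vz\|_q^2\lesssim\mu .
\end{equation}
The last bound follows from $\sup_t\|\vz\|_q^2\lesssim\int_0^T\|\vz\|_q(\|\vz\|_q+\|\partial_t\vz\|_q)$.

For the density we use the inward mollifier of \cite[Section 2.1]{EG}. On a bounded Lipschitz domain there is a smooth vector field $\xi$ such that $\Psi_y(x)=x+\lambda(\xi(x)+y)\in\Omega$ for all $x\in\Omega$, $|y|<1$ and all small $\lambda>0$. Define $h$ and $r$ by
\[
h=P'(r)=\int\eta(y)\,\tih\circ\Psi_y\,dy .
\]
Then $0\le r\le\sup\tvr$, and $|r-\tvr|\lesssim|h-\tih|$ because $\gamma\le2$. The pair $(r,\vU)$ satisfies \eqref{adm}. With $\vb$ and $R$ as in Lemma \ref{Lrel}, the usual mollifier estimates give
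\begin{equation}\label{h}
\|h-\tih\|_q\lesssim\lambda,\qquad\|\nabla h\|_q\lesssim1,\qquad\|\vb\|_q\lesssim N,\qquad\|\vb\|_\infty\lesssim\lambda^{-3/q}N=\mu^{-2/q}N .
\end{equation}

\medskip\noindent{\bf Step 2. The errors.}
We claim that
\begin{gather}
\cE_0+\int_0^T\!\!\int_{\Gin}H(\vr_B|r)\lesssim\mu,\label{e1}\\
\iO\big(F(\DD\vU)-F(\DD\tvu)\big)\le C\mu N^2,\label{e2}\\
\|r\vb-\tvr\tvb\|_{W^{-1,2}}\lesssim\sqrt\mu\,N,\label{e3}\\
\|R\|_2\lesssim\sqrt\mu\,N,\qquad\|R\|_\infty\lesssim N.\label{e4}
\end{gather}

For \eqref{e1}, note that $H(\tvr|r)=p(r)-p(\tvr)-\tvr(h-\tih)\lesssim|h-\tih|^2$, since $p$ is a $C^2$ function of $h$. The trace inequality $\|f\|^q_{L^q(\partial\Omega)}\lesssim\|f\|_q^{q-1}\|f\|_{W^{1,q}}$ gives $\|h-\tih\|^2_{L^q(\partial\Omega)}\lesssim\lambda^{2-2/q}\le\mu$. The initial term is controlled by \eqref{z} and \eqref{h}.

For \eqref{e2}, put $G=F(\DD\tvu)$ on $\R^3$, so that $\|G\|_{C^{1/2}}\lesssim N^2$. The boundary layer contributes $O(\mu N^2)$. Outside it, Jensen's inequality gives $F(\DD\vU)\le\eta_\lambda*G$. By antisymmetry on $\Omega\times\Omega$,
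\[
\iO(\eta_\lambda*G-G)=\iO\int_{\R^3\setminus\Omega}\eta_\lambda(x-y)\big(G(y)-G(x)\big)\,dy\,dx\lesssim\lambda\cdot\lambda^{1/2}N^2 .
\]

For \eqref{e3}, write $r\vb-\tvr\tvb=(r-\tvr)\vb+\tvr(\vb-\tvb)$. The first term is $O(\lambda N)$ in $L^2$. Multiplication by $\tvr\in L^\infty W^{1,q}$ is bounded on $W^{1,2}_0$, so it remains to estimate
\[
\vb-\tvb=(\eta_\lambda*\partial_t\tvu-\partial_t\tvu)-(1-\zeta)\,\eta_\lambda*\partial_t\tvu+(\vU\cdot\nabla\vz+\vz\cdot\nabla\tvu)+\nabla(h-\tih).
\]
The first and last terms are $O(\lambda N)$ in $W^{-1,2}$. The second is $O(\mu^{2/3}N)$ in $L^{6/5}$. The third is $O(\sqrt\mu\,N)$ in $L^2$, by \eqref{z}.

For \eqref{e4}, equation \eqref{heq} yields
\[
R=\int\eta(y)\Big(\big[(\vU\cdot\nabla)\Psi_y-\tvu\circ\Psi_y\big]\cdot(\nabla\tih)\circ\Psi_y
+(\gamma-1)\big[\Div\vU-(\Div\tvu)\circ\Psi_y\big]\,\tih\circ\Psi_y\Big)dy .
\]
The first bracket is $O(\lambda N)$ pointwise. It therefore contributes $O(\lambda N)$ in $L^q$ and $O(\lambda^{1-3/q}N)$ in $L^\infty$. The second bracket is $O(\sqrt\mu\,N)$ in $L^2$ and $O(N)$ in $L^\infty$. This proves the claim.

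\medskip\noindent{\bf Step 3. Large densities.}
Let $A=\{\vr\ge1+2\sup\tvr\}$. By \eqref{pt},
\[
|\vr-r|\lesssim\sqrt E\ \text{ outside }A,\qquad|\vr-r|\le\vr\le\vr^\gamma\lesssim E\ \text{ on }A .
\]
Put $\nu=\min\{\frac13,\gamma-1\}$. Then $\nu>\frac{\gamma-1}\gamma=\frac2q$ and $1+3\nu\le\gamma(1+2\nu)$. Thus, on $A$,
\[
\vr|\vv|=\vr^{\frac{1+3\nu}2}|\sqrt\vr\,\vv|^{1-3\nu}|\vv|^{3\nu}\lesssim E^{\frac12+\nu}|\sqrt\vr\,\vv|^{1-3\nu}|\vv|^{3\nu}.
\]
Since $(\frac12+\nu)+\frac{1-3\nu}2+\frac{3\nu}6=1$, H\"older's inequality gives
\[
\int_A\vr|\vv|\lesssim\cE^{\frac12+\nu}\big(\cE^{1/2}+\|\vv\|_6\big).
\]
We use $\|\vb\|_\infty$ on $A$ and $\|\vb\|_3$ outside $A$. With \eqref{h} and \eqref{e4}, we obtain
\begin{equation}\label{last}
\begin{split}
\iO|\vr-r||\vv||\vb|&\lesssim N\big(1+\mu^{-2/q}\cE^\nu\big)\,\cE^{1/2}\big(\cE^{1/2}+\|\nabla\vv\|_2\big),\\
\iO|\vr-r||R|&\lesssim\sqrt\mu\,N\cE^{1/2}+N\cE .
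\end{split}
\end{equation}

\medskip\noindent{\bf Step 4. Conclusion.}
Since $\vu-\tvu=\vv+\vz$, estimates \eqref{diss}, \eqref{z} and \eqref{e2} give
\[
\iO\big(F(\DD\vu)-F(\DD\vU)\big)\ge\frac c2\|\nabla\vv\|_2^2-\iO\tvr\tvb\cdot\vv-C\mu N^2 .
\]
Insert this into \eqref{rel}, and write $\vr\vb-\tvr\tvb=(\vr-r)\vb+(r\vb-\tvr\tvb)$. By \eqref{e1}, \eqref{e3}, \eqref{last} and Young's inequality,
\[
\cE(\tau)+\frac c4\iT\|\nabla\vv\|_2^2\le Y(\tau):=C\mu+C\iT N^2\big(1+\mu^{-2/q}\cE^\nu\big)^2\cE .
\]
The function $Y$ is continuous. As long as $Y^\nu\le\mu^{2/q}$, Gronwall's lemma gives $Y\le C_1\mu$, with $C_1$ independent of $\lambda$. Because $\nu>2/q$, we have $(C_1\mu)^\nu<\mu^{2/q}$ for small $\lambda$. Hence $Y\le C_1\mu$ on all of $[0,T]$.

Let $\lambda\to0$. Then \eqref{pt}, \eqref{z} and \eqref{h} give $\vr=\tvr$ and $\vu=\tvu$. This completes the proof of Theorem \ref{Tbd}. \qed

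\begin{thebibliography}{99}

\bibitem{AFN} A. Abbatiello, E. Feireisl, A. Novotn\'y. Generalized solutions to models of compressible viscous fluids. \emph{Discrete Contin. Dyn. Syst.} 41 (2021), 1--28.

\bibitem{CSV} T. Crin-Barat, S. \v Skondri\'c, A. Violini. Relative energy method for weak-strong uniqueness of the inhomogeneous Navier--Stokes equations. arXiv:2404.12858.

\bibitem{DM} R. Danchin, P. B. Mucha. Compressible Navier--Stokes equations with ripped density. arXiv:1903.09396.

\bibitem{EG} A. Ern, J.-L. Guermond. Mollification in strongly Lipschitz domains with application to continuous and discrete de Rham complexes. \emph{Comput. Methods Appl. Math.} 16 (2016), 51--75.

\bibitem{FJN} E. Feireisl, B. J. Jin, A. Novotn\'y. Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system. \emph{J. Math. Fluid Mech.} 14 (2012), 717--730.

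\bibitem{FN} E. Feireisl, A. Novotn\'y. Weak--strong uniqueness property for models of compressible viscous fluids near vacuum. arXiv:2103.16622.

\bibitem{Ger} P. Germain. Weak-strong uniqueness for the isentropic compressible Navier--Stokes system. \emph{J. Math. Fluid Mech.} 13 (2011), 137--146.

\bibitem{Hoff} D. Hoff. Uniqueness of weak solutions of the Navier--Stokes equations of multidimensional, compressible flow. \emph{SIAM J. Math. Anal.} 37 (2006), 1742--1760.

\bibitem{PV} L. Pescatore, A. Violini. Uniqueness of solutions to the 2D compressible Navier--Stokes equations for bounded densities. arXiv:2610.18178.

\bibitem{Stein} E. M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
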